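\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sha}{Sha}

\title{The local-global divisibility problem for large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected commutative algebraic group over a number field $K$.
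The local-global principle for divisibility by $m$ says that a class in $H^r(K,G)$ which is locally divisible by $m$ is divisible by $m$.
For tori and for abelian varieties it holds for the powers of all large primes.
We show that this is false in general: there is a semi-abelian variety over $\Q$ for which the principle fails in $H^1$ for every $m>1$.
We determine the abelian quotients for which infinitely many primes can be exceptional.
For points, we prove a criterion valid in every dimension.
\end{abstract}

\section{Introduction}

Let $G$ be a connected commutative algebraic group over a number field $K$, and fix integers $m\geq 1$ and $r\geq 0$.
Consider a class in $H^r(K,G)$ which becomes divisible by $m$ over every completion of $K$.
The local-global divisibility problem is to decide whether such a class must be divisible by $m$.
If so, we say that \emph{the principle holds for $m$ in degree $r$}.
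For points ($r=0$) the problem was posed by Dvornicich and Zannier in \cite{DZ01}; like them, in this degree we allow finitely many exceptional places.
For torsors ($r=1$) it extends the question of Cassels \cite{Cassels} on the divisibility of the Tate--Shafarevich group inside the Weil--Ch\^atelet group.
For $r\geq 2$ the principle always holds. We refer to \cite{DP} for a survey.

For powers of small primes there are counterexamples already for $\Gm$ and for elliptic curves (\cite{DZ01}, \cite{Creutz16}).
Creutz showed in \cite{Creutz13} that every prime occurs in a counterexample for some abelian variety, whose dimension grows with the prime.
This leads to:

\begin{question}\label{question}
Does the principle hold for all powers of all sufficiently large primes?
Is there a bound for the exceptional primes which depends only on $\dim G$ and $[K:\Q]$?
\end{question}

Both parts have an affirmative answer for tori (see \cite{DZ01} and \cite{Illengo}).
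The same is true for elliptic curves, where the uniform bound for points was asked for in \cite{DZ07} and obtained by Paladino, Ranieri and Viada in \cite{PRV}; for torsors see \c Ciperiani and Stix \cite{CS}.
For abelian varieties the first part follows from Serre's theorem on homotheties, see \cite{CS}.
Gillibert and Ranieri studied the second part for abelian surfaces and for varieties of $\GL_2$-type (\cite{GR18}, \cite{GR20}).
For general commutative groups, Paladino proved the principle in degrees $0$ and $1$ under irreducibility assumptions on $G[p]$ (\cite{Paladino}).
These assumptions exclude all groups which have both a toric and an abelian part.

We prove that for such groups both parts of the question have a negative answer:

\begin{theorem}\label{main-example}
There exists a semi-abelian variety of dimension $8$ over $\Q$ for which the principle fails in degree $1$ for every integer $m>1$.
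\end{theorem}

We also determine when this phenomenon can occur. By the \emph{abelian quotient} of $G$ we mean its quotient by the maximal connected linear subgroup.

\begin{theorem}\label{main-class}
Let $A$ be an abelian variety over a number field $K$.
Suppose that $A$ is $\bar K$-isogenous to $\prod A_i^{e_i}$, where the $A_i$ are simple and pairwise non-isogenous over $\bar K$.
The following are equivalent:
\begin{enumerate}
\item For every $i$ we have $e_i\cdot\rk\End_{\bar K}(A_i)\leq 2\dim A_i$.
\item For every finite extension $L$ of $K$ and every connected commutative group over $L$ with abelian quotient $A_L$, the principle holds in degree $1$ for all powers of all sufficiently large primes.
\end{enumerate}
\end{theorem}

Thus the first part of Question~\ref{question} has an affirmative answer in degree $1$ if the abelian quotient is absolutely simple.
It can fail over the cube of any elliptic curve and over the square of a CM elliptic curve.

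By duality, the problem becomes one of detecting linear dependence modulo $m$ in a Mordell--Weil group, which we treat as a module over the endomorphism ring.
The inequality in Theorem~\ref{main-class} appears in the work of Banaszak and Kraso\'n on linear dependence (\cite{BK}).
Jossen and Perucca used matrices of trace zero to construct points which are locally but not globally dependent (\cite{JP}), and Jossen showed that the second Tate--Shafarevich group of a semi-abelian variety can be infinite (\cite{Jossen}).
The classes given by their points lift to every level $p^k$, and for this reason they do not obstruct divisibility.
We use \emph{triangular} matrices of trace zero. These give a local dependence modulo every prime which does not lift to high powers of that prime.

For points the first part of Question~\ref{question} has an affirmative answer, by the following criterion.
If $W$ is a Galois module over $\F_p$, we write $\det W$ for its determinant character.

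\begin{theorem}\label{main-points}
For every $g$ there exists $N\geq 1$ with the following property.
Let $G$ be a connected commutative group of dimension at most $g$ over a number field, and suppose that the principle fails in degree $0$ for a power of the prime $p$.
Then $G[p]$ has a composition factor $W$ such that $(\det W)^N=1$.
If $G$ is an abelian variety, the same holds in degree $1$.
\end{theorem}

A factor of dimension one with this property gives a point of order $p$, up to isogeny and over an extension of bounded degree.
Such a point is what is found in \cite{PRV} and \cite{GR18} for elliptic curves and for principally polarized surfaces.
In section~\ref{third} we show that it need not exist for threefolds.

We do not settle the second part of Question~\ref{question} for points, nor for torsors under abelian varieties.
We prove it in these cases when the abelian quotient is built from elliptic curves and varieties with potentially good reduction (Corollary~\ref{uniform}).
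In section~\ref{second} we show that a uniform bound for points in general would imply the uniform boundedness of prime torsion on abelian varieties.

\section{A result on finite linear groups}

Let $\Delta$ be a finite group and let $M$ be a $\Delta$-module.
We write $H^1_{\rm loc}(\Delta,M)$ for the group of classes in $H^1(\Delta,M)$ whose restriction to every cyclic subgroup is zero.
If $M$ is a $p$-group, restriction to a Sylow $p$-subgroup is injective on cohomology.

The use of an element of order dividing $p-1$ in the next lemma comes from Gillibert and Ranieri \cite{GR18}.

\begin{lemma}\label{vanishing}
Let $M$ be a finite $\Delta$-module of $p$-power order and let $\Pi$ be a Sylow $p$-subgroup of $\Delta$.
Suppose that $s\in\Delta$ normalizes $\Pi$, that $s^{p-1}=1$ and that $s-1$ is bijective on $M$.
Then $H^1_{\rm loc}(\Delta,M)=0$.
\end{lemma}

\begin{proof}
We first show that $\Pi$ is generated by cyclic subgroups normalized by $s$.
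The Frattini quotient of $\Pi$ is a direct sum of $s$-stable lines.
Given such a line, let $Q$ be minimal among the $s$-stable subgroups of $\Pi$ whose image is that line.
The Frattini quotient of $Q$ is again a sum of $s$-stable lines, and one of them maps onto the given line.
By minimality its preimage is $Q$. Hence $Q$ is cyclic, and these subgroups generate $\Pi$.

Let $c$ be a cocycle representing a class in $H^1_{\rm loc}(\Delta,M)$. We may assume that $c(s)=0$.
For $Q$ as above, the class of $c$ vanishes on $Q$, hence on $Q\langle s\rangle$.
So there is $y\in M$ such that $c(x)=(x-1)y$ for all $x\in Q\langle s\rangle$.
Taking $x=s$ gives $y=0$.
The zeros of a cocycle form a subgroup, so $c$ vanishes on $\Pi$ and its class is zero.
\end{proof}

We need the following theorem of Larsen and Pink (\cite[Theorem 0.2]{LP}).
For every $n$ there exists $J$ such that, for every prime $p$, every subgroup of $\GL_n(\F_p)$ has normal subgroups $\Delta_3\subseteq\Delta_2\subseteq\Delta_1$ with these properties:
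$\Delta_1$ has index at most $J$;
$\Delta_1/\Delta_2$ is a (possibly empty) product of non-abelian simple groups;
$\Delta_2/\Delta_3$ is abelian of order prime to $p$;
$\Delta_3$ is a $p$-group.

\begin{lemma}\label{central}
Let $W_1,\dots,W_t$ be simple $\F_p[\Delta]$-modules whose direct sum is faithful and has dimension at most $n$.
Put $N_0=J!\,(n!)^2$.
For every $x\in\Delta$ there exists $z\in\Delta$ which acts on each $W_i$ as a scalar in $\F_p^*$ and satisfies
$$\det(z\mid W_i)=\det(x\mid W_i)^{N_0}\qquad(i=1,\dots,t).$$
\end{lemma}

\begin{proof}
A normal $p$-subgroup acts trivially on every simple module, so $\Delta_3=1$.
The element $x^{J!}$ lies in $\Delta_1=\Delta_2[\Delta_1,\Delta_1]$.
Hence some $y\in\Delta_2$ has the same determinants as $x^{J!}$.

The group $\Delta_2$ is diagonalizable over $\bar\F_p$, and $\Delta$ permutes its eigencharacters, of which there are at most $n$.
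An element which fixes all of them centralizes $\Delta_2$.
So the number $c$ of conjugates of $y$ divides $n!$.
Let $y'$ be the product of these conjugates, raised to the power $n!/c$.
It is central in $\Delta$ and has the same determinants as $y^{n!}$.

By Schur's lemma, $y'$ acts on $W_i$ as an element of a field of degree at most $n$ over $\F_p$.
Put $e=(p^{n!}-1)/(p-1)$. Then $z=(y')^e$ acts as an element of $\F_p^*$.
We conclude because $e\equiv n!\pmod{p-1}$.
\end{proof}

\begin{theorem}\label{groups}
For every $n$ there exists $N\geq1$ with the following property.
Let $M$ be a finite abelian $p$-group generated by $n$ elements and let $\Delta\subseteq\Aut(M)$.
If $H^1_{\rm loc}(\Delta,M)\neq0$, then $M/pM$ has a composition factor $W$ such that $(\det W)^N=1$.
\end{theorem}

\begin{proof}
Put $N=N_0\cdot n!$ and suppose that $(\det W_i)^N\neq1$ for all composition factors $W_1,\dots,W_t$ of $M/pM$.
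Let $\bar\Delta$ be the image of $\Delta$ in $\prod\GL(W_i)$.
Each character $(\det W_i)^{N_0}$ has order greater than $n\geq t$, so the kernels of these characters do not cover $\bar\Delta$.
Apply Lemma~\ref{central} to an element outside their union.
We get $z\in\bar\Delta$ acting on every $W_i$ as a scalar different from $1$.

The kernel of $\Delta\to\bar\Delta$ is a $p$-group, so $z$ lifts to an element $s$ of order dividing $p-1$.
Every Sylow $p$-subgroup contains this kernel and $z$ is central, so $s$ normalizes every Sylow $p$-subgroup.
Finally, $s-1$ is bijective on $M/pM$, hence on $M$.
Lemma~\ref{vanishing} gives $H^1_{\rm loc}(\Delta,M)=0$.
\end{proof}

\section{Preliminaries on Kummer theory}

Let $K$ be a number field with absolute Galois group $\Gamma_K$.
Let $B$ be a non-zero abelian variety over $K$, and put $R=\End_K(B)$ and $D=R\otimes\Q$.
A subscript $p$ on these rings denotes the tensor product with $\Z_p$.
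Let $\tr:R\to\Z$ be the trace of the regular representation.
Since $D$ is semisimple, the form $(a,b)\mapsto\tr(ab)$ is perfect on $R/pR$ for almost all $p$.

We use two results on the Tate module $T_pB$ and on $V_pB=T_pB\otimes\Q$.
\begin{enumerate}
\item[(F)] The representation $V_pB$ is semisimple and its endomorphism algebra is $D_p$.
For almost all $p$, the image of $\Z_p[\Gamma_K]$ in $\End(T_pB)$ is the commutant of $R$
(Faltings \cite{Faltings}; see also \cite{DeligneB}).
\item[(H)] The image of $\Gamma_K$ in $\Aut(T_pB)$ contains a homothety $c\neq1$ (Bogomolov \cite{Bogomolov}).
For almost all $p$ one can take $c\not\equiv1\pmod p$ (Serre \cite{Serre}; see also \cite{Wintenberger}).
\end{enumerate}
Recall also Sah's lemma: if a central element of a group acts on a module as the scalar $c$, then $c-1$ kills the cohomology.

We write $\kappa_m:B(K)\to H^1(K,B[m])$ for the Kummer map. In the limit it gives an injection $\kappa:B(K)\otimes\Z_p\to H^1(K,T_pB)$.
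If $\sigma$ acts trivially on a Galois module, then a class $\xi$ in its first cohomology has a well-defined value $\xi(\sigma)$, and $\xi(\gamma\sigma\gamma^{-1})=\gamma\,\xi(\sigma)$.
Points of $B(K)$ are called \emph{independent} if they are linearly independent over $R$.

The two statements below are forms of the Kummer theory of Bashmakov and Ribet (see \cite{Ribet}). We include the proofs.

\begin{lemma}\label{open}
Suppose that $B(K)[p]=0$ and let $\Gamma'$ be the kernel of the action of $\Gamma_K$ on $T_pB$.
\begin{enumerate}
\item The group $H^1(K,T_pB)$ is torsion-free, and a class which vanishes on $\Gamma'$ is zero.
\item If $P_1,\dots,P_n$ are independent, the map $\sigma\mapsto(\kappa(P_i)(\sigma))_i$ sends $\Gamma'$ onto an open subgroup of $(T_pB)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $p$-torsion of $H^1(K,T_pB)$ is a quotient of $B(K)[p]$.
A class vanishing on $\Gamma'$ is inflated from $\Gamma_K/\Gamma'$, so it is torsion by (H) and Sah's lemma. This proves 1.

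The image in 2 is closed and stable under $\Gamma_K$.
If it is not open, then by (F) it is killed by a non-zero row $(a_1,\dots,a_n)\in R_p^n$.
By 1 we get $\kappa(\sum a_iP_i)=0$, which contradicts the independence.
\end{proof}

\begin{prop}\label{surjective}
For almost all primes $p$ the following holds.
Let $m$ be a power of $p$, let $\mathcal N$ be a finite $R$-submodule of $H^1(K,B[m])$ and let $f:\mathcal N\to B[m]$ be $R$-linear.
Then there exists $\sigma\in\Gamma_K$, acting trivially on $B[m]$, such that $f(\xi)=\xi(\sigma)$ for all $\xi\in\mathcal N$.
\end{prop}

\begin{proof}
The maps $\xi\mapsto\xi(\sigma)$ form a subgroup $I$ of $\Hom_R(\mathcal N,B[m])$ which is stable under $\Gamma_K$.
By (F), it is stable under the commutant of $R$.
By (H) and Sah's lemma, no non-zero element of $\mathcal N$ is killed by all of $I$.

For almost all $p$ we have $R_p\simeq\prod_j M_{a_j}(\mathcal O_j)$, where $\mathcal O_j$ is the ring of integers of a finite extension of $\Q_p$. So we can write
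$$T_pB=\bigoplus_j\mathcal O_j^{a_j}\otimes_{\mathcal O_j}\mathcal O_j^{b_j},\qquad
\mathcal N=\bigoplus_j\mathcal O_j^{a_j}\otimes_{\mathcal O_j}\mathcal N_j .$$
The commutant of $R$ is $\prod_jM_{b_j}(\mathcal O_j)$.
Putting $\mathcal N_j^*=\Hom_{\mathcal O_j}(\mathcal N_j,\mathcal O_j/m)$, we have
$\Hom_R(\mathcal N,B[m])=\bigoplus_j(\mathcal N_j^*)^{b_j}$.
Therefore $I=\bigoplus_jI_j^{b_j}$ for some submodules $I_j\subseteq\mathcal N_j^*$.
Each $I_j$ has zero annihilator in $\mathcal N_j$, so $I_j=\mathcal N_j^*$ by duality for finite $\mathcal O_j/m$-modules.
\end{proof}

\section{The obstruction to local-global divisibility}

For a finite Galois module $M$, let $\Sha^r(K,M)$ be the group of classes in $H^r(K,M)$ which vanish at all places.
Let $\Sha^1_\omega(K,M)$ be the group of classes in $H^1(K,M)$ which vanish at almost all places.
By the Chebotarev density theorem, inflation identifies it with $H^1_{\rm loc}(\Delta,M)$, where $\Delta$ is the image of $\Gamma_K$ in $\Aut(M)$.

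Put $M^D=\Hom(M,\bar K^*)$. By the theorem of Poitou and Tate (\cite[Theorem I.4.10]{Milne}),
the groups $\Sha^2(K,M)$ and $\Sha^1(K,M^D)$ are finite and dual to each other, functorially in $M$, and $\Sha^r(K,M)=0$ for $r\geq3$.

Let $G$ be a connected commutative group over $K$. Over $K$ and its completions we have the exact sequence
\begin{equation}\label{kummer}
0\longrightarrow H^r(K,G)/m\longrightarrow H^{r+1}(K,G[m])\longrightarrow H^{r+1}(K,G).
\end{equation}
So the principle holds in degree $0$ if $\Sha^1_\omega(K,G[m])=0$, it holds in degree $1$ if $\Sha^1(K,G[m]^D)=0$, and it always holds in higher degree
(compare \cite{DZ01} and \cite{Creutz16}).
For a counterexample we must also control the last map in \eqref{kummer}.

\begin{lemma}\label{failure}
Suppose that $\Sha^1(K,G[p^k]^D)\neq0$ and $\varprojlim_j\Sha^1(K,G[p^j]^D)=0$.
Then the principle fails for $p^k$ in degree $1$.
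\end{lemma}

\begin{proof}
The groups in the limit are finite, so for large $j$ the transition map from level $j$ to level $k$ is zero.
Dually, the non-zero group $\Sha^2(K,G[p^k])$ maps to zero in $H^2(K,G[p^j])$, hence in $H^2(K,G)$.
By \eqref{kummer}, its non-zero elements come from classes in $H^1(K,G)$ which are divisible by $p^k$ everywhere locally but not globally.
\end{proof}

Now let $A$ be an abelian variety with dual $B$, and let $Y$ be a free abelian group of finite rank.
The extensions $G$ of $A$ by the split torus $\Hom(Y,\Gm)$ correspond to the homomorphisms $u:Y\to B(K)$.
There are exact sequences, compatible as $m$ varies,
\begin{equation}\label{dual}
0\longrightarrow B[m]\longrightarrow G[m]^D\longrightarrow Y/mY\longrightarrow0,
\end{equation}
whose connecting map is $\kappa_m\circ u$ up to sign (\cite[Section 10]{DeligneH}).
Put $\Lambda=u(Y)$. Let $S_m$ be the group of classes in $H^1(K,B[m])$ which at each place $v$ agree with some element of $\kappa_m(\Lambda)$, depending on $v$.

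\begin{lemma}\label{selmer}
With the above notation:
\begin{enumerate}
\item We have $\Sha^1(K,G[m]^D)\simeq S_m/\kappa_m(\Lambda)$, compatibly as $m$ varies.
\item If $\xi\in S_m$ and $\sigma$ acts trivially on $B[m]$, then $\xi(\sigma)=\kappa_m(\lambda)(\sigma)$ for some $\lambda\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action on $Y/mY$ is trivial, so $\Sha^1(K,Y/mY)=0$. Thus 1 follows from the cohomology sequence of \eqref{dual}.

For 2, choose a finite Galois extension of $K$ over which $B[m]$ is rational and over which $\xi$ and $\kappa_m(\Lambda)$ vanish.
It has a place whose decomposition group is generated by the image of $\sigma$.
On this group $\xi-\kappa_m(\lambda)$ is a coboundary for some $\lambda$, and coboundaries vanish at $\sigma$.
\end{proof}

\section{Positive results for large primes}

We begin with torsors, and prove one implication of Theorem~\ref{main-class}.

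\begin{theorem}\label{positive}
Let $G$ be a connected commutative group over $K$ whose abelian quotient $A$ satisfies condition 1 of Theorem~\ref{main-class}.
Then for almost all primes $p$ we have $\Sha^1(K,G[p^k]^D)=0$ for every $k$.
In particular, the principle holds in degree $1$ for the powers of these primes.
\end{theorem}

\begin{proof}
Dividing $G$ by its unipotent radical does not change $G[m]$, so we may assume that $G$ is semi-abelian.
Restriction to an extension of degree prime to $p$ is injective.
So we may also assume that the torus is split and that all endomorphisms of $A$ are defined over $K$.
We use the notation of Lemma~\ref{selmer} and put $R=\End_K(B)$.

Let $D_i=\End_{\bar K}(A_i)\otimes\Q$. The hypothesis says that the $D_i$-vector space $H_1(A_i(\mathbb C),\Q)$ contains $e_i$ linearly independent vectors.
Since $B$ is isogenous to $A$, there is an element of $H_1(B(\mathbb C),\Z)$ whose annihilator in $R$ is zero.
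Hence, for almost all $p$ and every power $m$ of $p$, there is an injection of $R$-modules
$$\iota:R/mR\longrightarrow B[m].$$
We assume moreover that the trace form is perfect modulo $p$ and that Proposition~\ref{surjective} applies.

Suppose that $\xi\in S_m$ does not lie in $\kappa_m(\Lambda)$.
Let $\mathcal N$ be the $R$-module generated by $\xi$ and $\kappa_m(\Lambda)$.
Choose an additive map $\psi:\mathcal N\to\Z/m\Z$ which kills $\kappa_m(\Lambda)$ but not $\xi$.
Define $f:\mathcal N\to R/mR$ by
$$\tr(a\,f(\nu))=\psi(a\nu)\qquad\text{for all }a\in R.$$
Then $f$ is $R$-linear and $\psi=\tr\circ f$, so $f(\xi)\notin f(\kappa_m(\Lambda))$.
By Proposition~\ref{surjective}, the map $\iota\circ f$ is the evaluation at some $\sigma$.
This contradicts part 2 of Lemma~\ref{selmer}. Hence $S_m=\kappa_m(\Lambda)$.
\end{proof}

We next consider points. The following statement implies Theorem~\ref{main-points}.

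\begin{theorem}\label{criterion}
Let $G$ be a connected commutative group over $K$ of dimension at most $g$, and let $N$ be given by Theorem~\ref{groups} for $n=2g$.
Suppose that $(\det W)^N\neq1$ for every composition factor $W$ of $G[p]$.
Then $\Sha^1_\omega(K,G[p^k])=0$ for every $k$.
If $G$ is an abelian variety, then also $\Sha^1_\omega(K,G[p^k]^D)=0$.
\end{theorem}

\begin{proof}
The group $M=G[p^k]$ is generated by $2g$ elements and $M/pM\simeq G[p]$, so Theorem~\ref{groups} applies.
If $G$ is an abelian variety, $G[p^k]^D$ is the $p^k$-torsion of the dual variety.
We conclude because the composition factors of the $p$-torsion do not change under isogeny.
\end{proof}

\begin{cor}\label{goodplace}
Let $G$ and $N$ be as in Theorem~\ref{criterion}.
Suppose that the abelian quotient of $G$ has potentially good reduction at a place of norm $q$.
If $p>(q^{gN}+1)^{4^g}$, then the principle holds in degree $0$ for all powers of $p$.
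For abelian varieties it also holds in degree $1$.
\end{cor}

\begin{proof}
Let $\phi$ be a lift of the Frobenius at the given place.
Its characteristic polynomial on $T_pG$ has integer coefficients.
The roots have absolute value $q^{1/2}$ on the abelian part (\cite[Theorem 3]{ST}) and $q$ on the toric part.
Let $W$ be a composition factor of $G[p]$.
Modulo a prime above $p$, the number $\det(\phi\mid W)$ is a product $\alpha$ of $\dim W$ of these roots.
The algebraic integer $\alpha$ has degree at most $4^g$, and its conjugates have absolute value greater than $1$ and at most $q^g$.
So the norm of $\alpha^N-1$ is a non-zero integer of absolute value less than $p$.
Therefore $(\det W)^N\neq1$.
\end{proof}

\begin{cor}\label{uniform}
Suppose that the abelian quotient $A$ of $G$ is $\bar K$-isogenous to a product of elliptic curves and of an abelian variety with potentially good reduction everywhere.
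Then the principle holds in degree $0$ for all powers of $p$, as soon as $p$ exceeds a bound depending only on $\dim G$ and $[K:\Q]$.
If $G=A$, the same is true in degree $1$.
\end{cor}

\begin{proof}
The extension $L=K(A[3])$ has bounded degree, and all endomorphisms of $A$ are defined over $L$ (\cite{Silverberg}).
So $A_L$ is isogenous to $A'\times\prod E_i$, where the $E_i$ are elliptic curves and $A'$ has potentially good reduction everywhere.
For $p>[L:K]$, restriction to $L$ is injective on $\Sha^1_\omega$.
Thus it suffices to bound $p$ when $G_L[p]$ has a composition factor $W$ with $(\det W)^N=1$.

If $W$ comes from the torus or from $A'$, we argue as in Corollary~\ref{goodplace} with a place above $2$.
If $W=E_i[p]$, then $\det W$ is the cyclotomic character, so $p-1\leq N[L:\Q]$.
Otherwise $W$ is a factor of dimension one of some $E_i[p]$.
Then a curve isogenous to $E_i$ has a point of order $p$ over a field of degree at most $N[L:\Q]$, and $p$ is bounded by the theorem of Merel \cite{Merel}.
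\end{proof}

\section{Counterexamples to local-global divisibility}

\subsection{A counterexample for torsors}\label{first}

Let $C$ be a $K$-simple abelian variety of dimension $g$. Put $R=\End_K(C)$ and $D=R\otimes\Q$.
Let $h=2g/\rk R$ be the dimension of $H_1(C(\mathbb C),\Q)$ over the division algebra $D$, and put $n=h+1$.
Suppose that $C(K)$ contains independent points $P_1,\dots,P_n$.
We view them as a column vector $P\in B(K)$, where $B=C^n$.

For $X\in M_n(R)$ put $\tau(X)=\sum_i\tr(X_{ii})$. Let $U$ be the additive group of upper triangular matrices in $M_n(R)$ and define
$$Y=\{X\in U\mid\tau(X)=0\},\qquad u:Y\to B(K),\quad X\mapsto XP.$$
Let $G$ be the corresponding extension of the dual of $B$ by a split torus, and put $\Lambda=u(Y)$.

\begin{theorem}\label{construction}
Let $p$ be a prime satisfying the following conditions:
\begin{enumerate}
\item[(a)] $C(K)[p]=0$;
\item[(b)] the trace form is perfect on $R/pR$;
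\item[(c)] the images of the $P_i$ in $C(K)/p$ are linearly independent over $R/pR$;
\item[(d)] $\#(C(K_v)/p)\leq p^{2g}$ for every place $v$ above $p$.
\end{enumerate}
Then the principle fails for $G$ in degree $1$ for every $p^k$ with $k\geq1$.
\end{theorem}

\begin{proof}
From (a) and (c) we get, by induction on $j$, that for all $X\in M_n(R)$
\begin{equation}\label{saturated}
XP\in p^jB(K)\quad\Longrightarrow\quad X\in p^jM_n(R).
\end{equation}
We check the two hypotheses of Lemma~\ref{failure} by means of Lemma~\ref{selmer}.

\emph{A non-zero class at level $p^k$.}
Choose $X_0\in U$ such that $\tau(X_0)$ generates $\tau(U)$.
Then $U=Y\oplus\Z X_0$, and $p\nmid\tau(X_0)$ by (b).

The inequality in (d) holds at every place $v$.
Indeed, at a finite place not above $p$ the group $C(K_v)/p$ has the same order as $C(K_v)[p]$, and at an infinite place it has order at most $2^g$.
Since $\#(R/pR)^n>p^{2g}$, there is a relation
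$$a_iP_i+a_{i+1}P_{i+1}+\dots+a_nP_n\in pC(K_v)$$
with coefficients in $R$ and with $a_i\notin pR$.
By (b), we can multiply it on the left by an element of $R$ so that $p\nmid\tr(a_i)$.
Let $X_v$ be the matrix whose $i$-th row is $(0,\dots,0,a_i,\dots,a_n)$ and whose other rows are zero.
It is upper triangular, so $X_v\in Y+cX_0$ for an integer $c$, and $c$ is prime to $p$.
As $X_vP\in pB(K_v)$, we obtain
$$X_0P\in\Lambda+pB(K_v)\qquad\text{for every place }v.$$
Hence $\kappa_{p^k}(p^{k-1}X_0P)$ lies in $S_{p^k}$.
If it belonged to $\kappa_{p^k}(\Lambda)$, then \eqref{saturated} would give $p^{k-1}X_0\in Y+p^kM_n(R)$.
Applying $\tau$ shows that this is impossible.

\emph{The inverse limit is zero.}
The groups $\kappa_{p^j}(\Lambda)$ are finite, so every element of $\varprojlim S_{p^j}/\kappa_{p^j}(\Lambda)$ is represented by a class
$$\xi\in\varprojlim S_{p^j}\subseteq H^1(K,T_pB).$$
Put $Y_p=Y\otimes\Z_p$. We have to show that $\xi=\kappa(ZP)$ for some $Z\in Y_p$.

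Let $\Gamma'$ be the kernel of the action on $T_pC$, and put $\pi(\sigma)=\kappa(P)(\sigma)$ for $\sigma\in\Gamma'$.
By Lemma~\ref{selmer} and the compactness of $Y_p$, for each $\sigma\in\Gamma'$ there is $X\in Y_p$ with $\xi(\sigma)=X\pi(\sigma)$.
In particular $\xi$ vanishes on the kernel of $\pi$.
So it induces a continuous equivariant homomorphism on $\pi(\Gamma')$, which is open in $(T_pC)^n$ by Lemma~\ref{open}.
By (F), there is $Z\in M_n(D_p)$ such that $\xi(\sigma)=Z\pi(\sigma)$ for all $\sigma\in\Gamma'$.
Every vector has a non-zero multiple in $\pi(\Gamma')$, so:
\begin{equation}\label{pointwise}
\text{for every }x\in(V_pC)^n\text{ there is }X\in Y_p\text{ with }(Z-X)x=0.
\end{equation}

The $D_p$-module $V_pC$ is free of rank $h$. Choose a basis $x_1,\dots,x_h$.
For $\varepsilon\in\Z_p$, apply \eqref{pointwise} to the column vector $(x_1,\dots,x_h,\varepsilon x_1)$ and call $Z_\varepsilon$ the resulting matrix $Z-X$.
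The columns $2,\dots,h$ of $Z_\varepsilon$ are zero, and its first column is $-\varepsilon$ times the last one.

Taking $\varepsilon=0$, we see that $Z$ is upper triangular. Hence so is every $Z_\varepsilon$.
Now let $\varepsilon\neq0$. The entry $(n,1)$ of $Z_\varepsilon$ is zero, so the entry $(n,n)$ is zero too.
Only the first diagonal entry remains, and we find
$$\tau(Z)=\tau(Z_\varepsilon)=-\varepsilon\,\tr\big((Z_\varepsilon)_{1n}\big).$$
The matrices $Z_\varepsilon$ lie in the compact set $Z+Y_p$. Letting $\varepsilon$ tend to $0$ gives $\tau(Z)=0$.

Thus $p^jZ\in Y_p$ for some $j$. The classes $p^j\xi$ and $\kappa(p^jZP)$ agree on $\Gamma'$, so they are equal by Lemma~\ref{open}.
In particular $\kappa(p^jZP)$ vanishes in $H^1(K,B[p^j])$, and \eqref{saturated} shows that $Z\in M_n(R_p)$.
Therefore $Z\in Y_p$. Since $H^1(K,T_pB)$ is torsion-free, $\xi=\kappa(ZP)$.
\end{proof}

To verify (d), recall that $\#(C(\Q_p)/p)=p^g\cdot\#C(\Q_p)[p]$ for an abelian variety $C$ of dimension $g$ over $\Q_p$.

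\begin{proof}[Proof of Theorem~\ref{main-example}]
Take for $C$ the elliptic curve
$$y^2+y=x^3-7x+6.$$
It has discriminant $5077$ and $C(\Q)\simeq\Z^3$ (\cite{BGZ}).
Here $R=\Z$ and $n=3$, and we take for $P_1,P_2,P_3$ a basis of $C(\Q)$.
The group $Y$ has rank $5$, so $G$ has dimension $8$.

Conditions (a), (b) and (c) hold for every prime.
For (d) it suffices that $C[p]$ is not contained in $C(\Q_p)$.
For odd $p$ this follows from the Weil pairing.
For $p=2$ it holds because $5077\equiv5\pmod 8$ is not a square in $\Q_2$.

Finally, let $m>1$ and write $m=p^km'$ with $k\geq1$ and $p\nmid m'$.
If a class is locally but not globally divisible by $p^k$, then $m'$ times this class is locally but not globally divisible by $m$.
\end{proof}

By corestriction, the same group gives a counterexample over any number field $K$, for all primes not dividing $[K:\Q]$.

\begin{proof}[Proof of Theorem~\ref{main-class}]
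In view of Theorem~\ref{positive}, we suppose that the inequality fails for $i=1$ and construct a counterexample.
Let $C$ be the dual of $A_1$. With $h$ and $n$ computed from $\End_{\bar K}(C)$, we have $e_1\geq n$.
The group $C(\bar K)$ has infinite rank (\cite{FJ}).
So there is a finite extension $L$ of $K$ such that $C$ and its endomorphisms are defined over $L$, the group $C(L)$ contains $n$ independent points, and there is an $L$-isogeny $A_L\to A_1^n\times A'$ for some $A'$.

Conditions (a), (b) and (c) hold over $L$ for almost all $p$.
Condition (d) holds if $p$ is odd, splits completely in $L$ and lies under no place of bad reduction:
in this case $C(L_v)[p]$ injects into the reduction, so it has order at most $p^g$.
Thus the principle fails for $G$, and hence for $G\times A'$, at infinitely many primes.
Pull back $G\times A'$ along the isogeny. This gives an extension of $A_L$ by a torus.
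For $p$ prime to the degree of the isogeny, the groups $H^1/p$ do not change, either globally or locally.
\end{proof}

\subsection{Counterexamples for points from torsion}\label{second}

We now show that a rational point of order $p$ always gives rise to a counterexample in degree $0$, of bounded dimension and over a field of bounded degree.
So a uniform bound in Question~\ref{question} for points on semi-abelian varieties would bound the prime torsion of all abelian varieties of given dimension over fields of given degree.

\begin{prop}
For every $g$ there exists $c$ with the following property.
Let $A$ be an abelian variety of dimension $g$ over $K$ which has a rational point of odd prime order $p$.
Then there are an extension $L$ of $K$ of degree at most $c$ and a semi-abelian variety of dimension $16g+2$ over $L$ for which the principle fails for $p$ in degree $0$.
\end{prop}

\begin{proof}
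Replace $A$ by $(A\times A^\vee)^4$. It is then principally polarized (\cite{Zarhin85}), and we identify it with its dual.
The polarization provides a finite morphism $A\to\mathbb P^{8g}$ over $K$ whose degree is bounded in terms of $g$.
Apply Hilbert's irreducibility theorem to the composition
$$A^2\stackrel{[p]}{\longrightarrow}A^2\longrightarrow\mathbb P^{8g}\times\mathbb P^{8g}.$$
We find a $K$-point whose fibre is integral over $K(A[p])$.
Its fibre in the middle variety is a point $(Q_1,Q_2)\in A(L)^2$, where $[L:K]$ is bounded.
By construction, $(\kappa_p(Q_1),\kappa_p(Q_2))$ maps the absolute Galois group of $L(A[p])$ onto $A[p]^2$.

For a rational point $t\in A[p]$, let $\langle t,Q_i\rangle\in H^1(L,\mu_p)$ be the Weil pairing of $t$ with $\kappa_p(Q_i)$. We write this group additively.
By the surjectivity just noted,
\begin{equation}\label{injective}
\langle t_1,Q_1\rangle+\langle t_2,Q_2\rangle=0\ \Longrightarrow\ t_1=t_2=0\qquad(t_1,t_2\in A(L)[p]).
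\end{equation}

Let $\nu$ be an integer which is not a square modulo $p$.
Let $G$ be the extension of $A^2$ by $\Gm^2$ given by the two points $(Q_1,\nu Q_2)$ and $(Q_2,Q_1)$.
By \eqref{dual}, the connecting map of $0\to\mu_p^2\to G[p]\to A[p]^2\to0$ is, up to sign,
$$\partial(t_1,t_2)=\big(\langle t_1,Q_1\rangle+\nu\langle t_2,Q_2\rangle,\ \langle t_1,Q_2\rangle+\langle t_2,Q_1\rangle\big).$$
Over $L$ or a completion, a point of $\Gm^2$ is divisible by $p$ in $G$ if and only if its Kummer class lies in the image of $\partial$.

Fix $t\in A(L)$ of order $p$ and put $\alpha=\langle t,Q_1\rangle$ and $\beta=\langle t,Q_2\rangle$.
Choose a point of $\Gm^2(L)$ with Kummer class $(\alpha,0)$.
By \eqref{injective} we have $\alpha\neq0$, and the second coordinate of $\partial(t_1,t_2)$ vanishes only for $t_1=t_2=0$.
So this point is not divisible by $p$ in $G(L)$.

At almost all places, $\alpha$ and $\beta$ lie in the unramified part of $H^1(L_v,\mu_p)$, which is cyclic.
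Write them as $a\gamma$ and $b\gamma$ with $a,b\in\F_p$.
If $a=b=0$, our point is locally divisible.
Otherwise $a^2-\nu b^2\neq0$, so $\partial$ maps $(\Z t)^2$ onto $(\Z\gamma)^2$, and the point is again locally divisible.
\end{proof}

\subsection{A counterexample for points without torsion}\label{third}

Let $A$ be a principally polarized abelian surface over a field $K$ with $K\cap\Q(\zeta_p)=\Q$, and let $p$ be large.
Gillibert and Ranieri proved in \cite{GR18} that, if the principle fails for a power of $p$, then over an extension of bounded degree $A$ is isogenous to a surface with a rational point of order $p$.
Their theorem does not extend to threefolds.
As in an example of \cite{GR18}, we use an element whose order does not divide $p-1$.

\begin{prop}
For every sufficiently large prime $p$ there is a principally polarized abelian threefold $A$ over a number field $L$, with $L\cap\Q(\zeta_p)=\Q$, such that:
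\begin{enumerate}
\item The principle fails for $p^2$ in degree $0$.
\item If $[L':L]\leq p$, no variety which is $L'$-isogenous to $A$ has an $L'$-rational point of order $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal O$ be the ring of Witt vectors of $\F_{p^2}$ modulo $p^2$, with its conjugation $x\mapsto\bar x$.
We view $\F_{p^2}^*$ as a subgroup of $\mathcal O^*$.
On $M=\mathcal O^3$ consider the hermitian form $x_0\bar y_2+x_1\bar y_1+x_2\bar y_0$.
Multiplying it by a unit $\delta$ with $\bar\delta=-\delta$ and taking the trace, we get a perfect alternating form over $\Z/p^2\Z$.
For $a\in\F_{p^2}^*$ and $t\in\F_{p^2}$ define
$$s_a(x)=\big((a/\bar a)x_0,\ ax_1,\ a^2x_2\big),\qquad
u_t(x)=x+p\,(0,\ tx_0,\ -\bar tx_1).$$
Then $u_t$ preserves the form and $s_a$ multiplies it by $a\bar a$.
Moreover $u_tu_{t'}=u_{t+t'}$ and $s_au_ts_a^{-1}=u_{\bar at}$.
So the elements $u_ts_a$ form a subgroup $\Delta$ of $\GSp_6(\Z/p^2\Z)$, and
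$$c(u_ts_a)=(0,\ p\bar t,\ 0)$$
is a cocycle.
The Sylow $p$-subgroup of a cyclic subgroup of $\Delta$ is generated by some $u_t$.
For $t\neq0$ we have $c(u_t)=(u_t-1)(\bar t/t,0,0)$, so the class of $c$ lies in $H^1_{\rm loc}(\Delta,M)$.
It is not zero, because $c$ vanishes on the $s_a$ and these have no common non-zero fixed vector.

Let $A$ be the Jacobian of $y^2=x^7-x-1$ over $\Q$.
Its geometric endomorphism ring is $\Z$ by \cite{Zarhin00}.
Since its dimension is odd, a theorem of Serre (\cite{Serre}) shows that the Galois group of $\Q(A[p^2])$ is $\GSp_6(\Z/p^2\Z)$ for large $p$.
Let $K$ be the fixed field of $\Delta$.
The image of $c$ in $H^1(K,A)$ is a torsor. By Hilbert's irreducibility theorem, it has a point over a finite extension $L$ which is linearly disjoint from $K(A[p^2])$ over $K$.
As in \cite{DZ07}, over $L$ the class of $c$ is then the Kummer class of a point of $A(L)$.
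It is still a non-zero element of $\Sha^1_\omega$, which proves 1.

The Galois group of $L(A[p])/L$ is $\F_{p^2}^*$.
The cyclotomic character $a\bar a$ is surjective, so $L\cap\Q(\zeta_p)=\Q$.
The characters $a/\bar a$, $a$ and $a^2$ have order greater than $p$.
So $A[p]$ has no trivial composition factor over an extension of degree at most $p$, which proves 2.
\end{proof}

\end{document}
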